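\documentclass[preprint,aps,tightenlines]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\B}{\mathrm{B}}
\newcommand{\dB}{d_{\mathrm f}^{\mathrm B}}
\newcommand{\cp}{\operatorname{cap}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title{Return exponent for self-avoiding walks on the backbone of the
incipient percolation cluster}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the probability that an $N$ step self-avoiding walk (SAW) on the
backbone of the incipient percolation cluster ends next to its starting point.
The `generalized des Cloizeaux' relation for this probability rests on an
ansatz for the mean number of returning walks. We replace the ansatz by an
estimate that is exact up to constants in every dimension. It gives the power
$N^{-\nu_0(d-\beta/\nu)}$, where $\nu_0$ is the size exponent on the
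\emph{undiluted} lattice, and hence a corrected relation. This power is proved
for $d\ge11$ and, in terms of the one-arm probability, on the honeycomb
lattice. In other dimensions it follows from a scaling argument. For the
configurationally averaged end-to-end distribution itself we prove a bound that
disproves the generalized des Cloizeaux relation for $d\ge11$. Finally, we solve
an independent-link model of the high-dimensional backbone, in which the return
probability is $N^{5/4-d/2}$ up to logarithms.
\end{abstract}

\maketitle

A flexible polymer in a porous or otherwise irregular medium is commonly
represented by a self-avoiding walk (SAW) on a percolation cluster
\cite{deGennes,Barat}. At the threshold the medium is fractal, and the chain
acquires new exponents. Its size exponent has been studied by
$\varepsilon$-expansions \cite{Ferber,JS} and by exact enumeration of chains of
more than $10^4$ steps \cite{FJ}. Much less is known about the probability that
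the two ends of the chain meet, which governs ring closure.

We consider bond percolation at $p=p_c$ on $\mathbb Z^d$ or on the honeycomb
lattice, and write $\tau(x)=\Prob(0\lr x)$ for the probability that an open path
joins $0$ to $x$. The backbone is the union of all open self-avoiding paths
from $0$ to a distant site $x$. The configurational average $\langle\cdot\rangle$
is conditioned on $0\lr x$, and $|x|\to\infty$ at fixed $N$. All our estimates
hold for both the upper and the lower limit. Let $C_{N,\B}$ be the number of $N$
step SAW on the backbone that start at $0$. Of these, $C_{N,\B}(z)$ end at the
site $z$, and $C_{N,\B}(1)$ are \emph{closing}, i.e.\ end at a lattice neighbor
of $0$. The exponent $g_1^r$ is defined through the expected scaling form
\begin{equation}\label{scal}
\sum_{|z|\le r}\left\langle\frac{C_{N,\B}(z)}{C_{N,\B}}\right\rangle
\sim\left(\frac{r}{N^{\nu_r}}\right)^{\dB+g_1^r},\qquad 1\le r\ll N^{\nu_r},
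\end{equation}
where $\nu_r$ is the size exponent of the SAW and $\dB$ is the fractal dimension
of the backbone. For $r=1$ this is the return probability $P_\B(1,N)$.

On a regular lattice, des Cloizeaux found $g_1=(\gamma-1)/\nu_0$
\cite{desCloizeaux}, with $\gamma$ and $\nu_0$ the usual enhancement and size
exponents. Ordemann, Porto, Roman and Havlin \cite{OPRH} carried de Gennes'
derivation of this result \cite{deGennes} over to the backbone. They set
\begin{equation}\label{ratio}
P_\B(1,N)\approx\frac{\langle C_{N,\B}(1)\rangle}{\langle C_{N,\B}\rangle},
\qquad
\langle C_{N,\B}\rangle\sim\mu_1^NN^{\gamma_1-1},\qquad
\langle C_{N,\B}(1)\rangle\sim\mu_1^NN^{-\zeta},
\end{equation}
where $\mu_1=p\mu$ and $\mu$ is the connective constant of the undiluted lattice
(see \cite{Grassberger,OPRHB}). They then made the ansatz
$\zeta=\nu_r(\dB+\beta/\nu)$, with the percolation exponents $\beta$ and $\nu$.
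This gives the generalized des Cloizeaux relation
\begin{equation}\label{old}
g_1^r=\frac{\gamma_1-1}{\nu_r}+\frac\beta\nu ,
\end{equation}
proposed for all $d$. In particular it gives $g_1^r=2$ for $d\ge6$, where
$\gamma_1=1$, $\nu_r=1/2$ and $\dB=\beta/\nu=2$. To our knowledge,
Eq.~(\ref{old}) has remained the best analytical prediction for $g_1^r$. Later
work showed that $\ln C_{N,\B}$ fluctuates strongly, with a variance
proportional to $N$ \cite{FJ}, so that a ratio of averages need not equal the
average of the ratio (see also \cite{LM}).

In this paper we treat the two averages separately. We first compute $\zeta$ and
obtain a corrected relation, Eq.~(\ref{new}). We then prove a bound on the true
average, Eq.~(\ref{quenched}), which contradicts Eq.~(\ref{old}) without any
appeal to Eq.~(\ref{ratio}). Last, we determine the true average in an
independent-link model, Eq.~(\ref{ringlaw}).

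Below, $c$ and $C$ are positive constants that may change from line to line,
$\asymp$ means equality up to such constants, and $[y]=1+|y|$. We use the Harris
inequality (increasing events are positively correlated) and the BK inequality
(the probability that increasing events occur on disjoint sets of bonds is at
most the product of their probabilities) \cite{Grimmett}. To avoid parity
effects, we define $\zeta$ by
\begin{equation}\label{T}
T(N)\equiv\sum_{n\ge N}\mu_1^{-n}\langle C_{n,\B}(1)\rangle=N^{1-\zeta+o(1)} .
\end{equation}

To compute $T(N)$, we associate with a finite set $A$ of sites its percolation
capacity $\cp(A)=\Prob(A\lr x)/\tau(x)$, a quantity studied in high dimensions
in Ref.~\cite{ASS}. Let $\omega$ be a closing $N$ step SAW on the undiluted
lattice, $N\ge2$, and identify it with its set of sites. The event $\omega\lr x$
does not depend on the bonds joining two sites of $\omega$. Hence the
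conditional probability that $\omega$ lies on the backbone is at most
$p^N\cp(\omega)$.

For the converse, let $E$ be the event that an open path avoiding $0$ joins
$\omega\setminus\{0\}$ to $x$. Suppose that $E$ occurs and that the $N+1$ bonds
of the polygon formed by $\omega$ are open. Follow the path from $x$ to its
first site $u\ne0$ on $\omega$. Each of the two arcs of the polygon from $0$ to
$u$ then extends to an open self-avoiding path from $0$ to $x$, so $\omega$ lies
on the backbone. This happens with probability $p^{N+1}\Prob(E)$. Now fix a
finite connected subgraph $H$ of the lattice that contains all neighbors of $0$
but not $0$ itself. If $\omega\lr x$ and all bonds of $H$ are open, then $E$
occurs. The Harris inequality therefore gives
$\Prob(E)\ge c\,\Prob(\omega\lr x)$. Summing over $\omega$, we obtain in every
dimension
\begin{equation}\label{ident}
\langle C_{N,\B}(1)\rangle\asymp p^N\sum_{\omega\ \mathrm{closing}}\cp(\omega),
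\end{equation}
with constants that depend only on the lattice.

The sum in Eq.~(\ref{ident}) runs over walks on the undiluted lattice. Their
size is $N^{\nu_0}$ rather than $N^{\nu_r}$. Moreover, the capacity grows with
this size. The conditioning on a large cluster thus \emph{increases} the mean
number of closing walks, because the polygon offers many sites from which the
cluster can continue.

We evaluate Eq.~(\ref{ident}) first on the honeycomb lattice. Let $\pi(R)$ be
the probability that $0$ is connected to distance $R$, and let $\Lambda_R$ be
the disk of radius $R$ about $0$. The box-crossing property \cite{GM} implies
the standard estimates \cite{Kesten}
\begin{equation}\label{rsw}
\Prob(\Lambda_R\lr x)\asymp\frac{\tau(x)}{\pi(R)}\quad(|x|\ge4R),\qquad
\frac{\pi(R')}{\pi(R)}\ge c\left(\frac{R}{R'}\right)^{1/2}\quad(R'\ge R).
\end{equation}
A closing walk $\omega$ of diameter $D$ lies in $\Lambda_D$, so
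$\cp(\omega)\le C/\pi(D)$. It also meets every circuit around $0$ in
$\Lambda_{D/4}\setminus\Lambda_{D/8}$. For large $D$ such an open circuit exists
with probability at least $c$, and together with $\Lambda_{D/8}\lr x$ it implies
$\omega\lr x$. By the Harris inequality, $\cp(\omega)\asymp1/\pi(D)$.

Let $P$ run over polygons up to translation, with length $|P|$ and diameter
$D_P$. Each gives rise to $|P|$ closing walks, so that
\begin{equation}\label{Tpoly}
T(N)\asymp\sum_{|P|>N}\frac{|P|\,\mu^{-|P|}}{\pi(D_P)} .
\end{equation}
We use the following results of the recent preprint \cite{OpenAI}:
\begin{equation}\label{poly}
\begin{gathered}
\sum_{D_P\ge R}\mu^{-|P|}=R^{-2+o(1)},\qquad
\sum_{D_P\ge R}|P|\,\mu^{-|P|}=R^{-2/3+o(1)},\\
\sum_{D_P\le R}|P|^2\mu^{-|P|}\le R^{2/3+o(1)} .
\end{gathered}
\end{equation}
Put $R=N^{3/4}$. By the third estimate, the terms of Eq.~(\ref{Tpoly}) with
$D_P\le R$ contribute at most $N^{-1}R^{2/3+o(1)}/\pi(R)$. By the second
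estimate and Eq.~(\ref{rsw}), those with $2^kR<D_P\le2^{k+1}R$ contribute at
most $(2^kR)^{-2/3+o(1)}2^{k/2}/\pi(R)$, which is summable in $k$. Both parts
are at most $N^{-1/2+o(1)}/\pi(R)$. For a lower bound, keep only the polygons
with $D_P\ge N^{3/4+\epsilon}$. Their total weight $\sum|P|\mu^{-|P|}$ is
$N^{-1/2-2\epsilon/3+o(1)}$. By the first estimate, those with $|P|\le N$ carry
at most $N^{-1/2-2\epsilon+o(1)}$ of it, which is negligible. Since $\epsilon>0$
is arbitrary and $\pi$ decreases,
\begin{equation}\label{two}
T(N)=\frac{N^{-1/2+o(1)}}{\pi(N^{3/4})}\qquad\text{(honeycomb lattice)}.
\end{equation}
With $\pi(R)=R^{-5/48+o(1)}$ this gives $\zeta=3/2-5/64=91/64$. The value
$\beta/\nu=5/48$ is proved for site percolation on the triangular lattice
\cite{LSW}, and we adopt it here by universality. Equation~(\ref{two}) does not
depend on it.

We turn to $\mathbb Z^d$ with $d>6$, and assume
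\begin{equation}\label{tau}
\tau(y)\asymp[y]^{2-d},
\end{equation}
which is a theorem for $d\ge11$ \cite{Hara,FH}. Let $c_n(y)$ be the number of
$n$ step SAW from $0$ to $y$ on the undiluted lattice, and
$G(y)=\sum_n\mu^{-n}c_n(y)$. For $d\ge5$ it is known \cite{HS,Hara} that
\begin{equation}\label{saw}
G(y)\asymp[y]^{2-d},\qquad\sum_y|y|^2c_n(y)\le Cn\mu^n .
\end{equation}

Our upper bounds for both averages follow from one counting estimate. Fix a site
$z$ with $|z|\le\sqrt N/2$. Consider weights $w(\omega,u)\ge0$ on the pairs
formed by a SAW $\omega$ from $0$ to $z$ of at least $N$ steps and a site $u$ of
$\omega$. Suppose that there is a function $h(y)\le C[y]^{2-d}$ such that, for
all $j\le k$ and all sites $y_1,\dots,y_k$,
\begin{equation}\label{hyp}
\sum_{\omega\ \text{visits}\ y_1,\dots,y_k\ \text{in this order}}w(\omega,y_j)
\le h(y_1)\,h(y_2-y_1)\cdots h(z-y_k).
\end{equation}
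We claim that
\begin{equation}\label{count}
\sum_{\omega,u}w(\omega,u)\le CN^{2-d/2}.
\end{equation}

To see this, put $R=\sqrt N$ and note that $(h*h)(y)\le C[y]^{4-d}$. Consider
first the walks with at least $N/2$ sites outside the ball $|y|\le R$. Mark one
of these sites, apply Eq.~(\ref{hyp}) to the marked site and $u$ in either
order, and sum over $u$. The weight of these walks is at most
\[
\frac CN\sum_{|y|>R}[y]^{2-d}[y]^{4-d}\le\frac{CR^{6-d}}{N}=CN^{2-d/2}.
\]
Every other walk has at least $N/2$ sites inside the ball. Mark $k=d$ of them,
which can be done in at least $cN^k$ ways. The sum over $u$ replaces one of the
$k+1$ factors $h$ by $h*h$. Let $h_R$ and $g_R$ be the restrictions of
$[y]^{2-d}$ and $[y]^{4-d}$ to $|y|\le2R$. Young's inequality with $q=(k+1)/k$
bounds the weight of these walks by
\[
\frac{C}{N^k}\,\|g_R*h_R^{*k}\|_\infty\le\frac{C}{N^k}\,\|g_R\|_q\|h_R\|_q^k
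\le\frac{CR^{2k+4-d}}{N^k}=CN^{2-d/2}.
\]
Here $\|h_R\|_q\asymp R^{2-d+d/q}$ and $\|g_R\|_q\asymp R^{4-d+d/q}$, because
$q(d-2)<d$. This proves Eq.~(\ref{count}).

By Eq.~(\ref{tau}), $\cp(\omega)$ is at most $C$ times the number of sites of
$\omega$. The weights $w(\omega,u)=\mu^{-n}$ for $n$ step walks satisfy
Eq.~(\ref{hyp}) with $h=G$. Equations~(\ref{ident}) and (\ref{count}) thus give
$T(N)\le CN^{2-d/2}$.

For the matching lower bound, we first show that the closing walks through a
distant site $y$, weighted by $\mu^{-n}$, have total weight at least $cG(y)^2$.
Pairs of SAW from $0$ to $y$ have total weight $G(y)^2$. Surround $0$ and $y$ by
cubes of half-width $l$. The pairs that share a site $v$ outside the interiors
of both cubes have weight at most
$\sum_vG(v)^2G(y-v)^2\le Cl^{4-d}G(y)^2$, the sum being over such $v$. Fix $l$
so that this is less than half of the total. From each walk of a remaining pair,
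keep the piece between its first visit to the second cube and its last previous
visit to the first cube. The two pieces are disjoint. For given pieces, the four
discarded parts have total weight at most $(\max G)^4$. A cube is a
two-connected graph, so the two ends of the pieces on its surface can be joined
inside it by a self-avoiding path through its center. This costs a bounded
factor and produces a polygon through $0$ and $y$ from which the pieces can be
recovered. The assertion follows.

Consequently, for large $R$ the pairs $(\omega,y)$ with $\omega$ closing,
$y\in\omega$ and $R\le|y|\le2R$ have total weight at least $cR^{4-d}$. We
discard two classes of them. By Eq.~(\ref{saw}), the pairs in which $\omega$ has
fewer than $N$ steps have weight at most
\[
CR^{2-d}\sum_{n<N}\sum_{|y|\ge R}\mu^{-n}c_n(y)\le CR^{4-d}\,(N/R^2)^2 .
\]
This is a small fraction of the total if $R$ is a large fixed multiple of
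$\sqrt N$. Next, let $e(\omega,y)=\sum_{v\in\omega}[v-y]^{4-d}$. Its weighted
sum over all pairs is at most
\[
C\sum_{R\le|y|\le2R}[y]^{2-d}\sum_v[v]^{2-d}[v-y]^{6-2d}\le CR^{4-d},
\]
where we used $d>6$. For a large constant $e_0$, the pairs with $e>e_0$ are
therefore also a small fraction. The remaining pairs have weight at least
$cN^{2-d/2}$.

For given $\omega$, let $A$ be the set of sites $y$ that occur in the remaining
pairs, and let $X$ be the number of sites of $A$ connected to $x$. The mean of
$X$ is at least $c|A|\tau(x)$. By the tree-graph inequality \cite{AN}, its
second moment is at most
\[
\sum_{y,y'\in A}\sum_v\tau(x-v)\,\tau(v-y)\,\tau(v-y')
\le C\tau(x)\sum_{y,y'\in A}[y-y']^{4-d}\le Ce_0|A|\,\tau(x).
\]
The Cauchy--Schwarz inequality gives $\cp(\omega)\ge\cp(A)\ge c|A|$ (this is the
usual energy bound for a capacity, cf.\ \cite{ASS}). Inserting it in
Eq.~(\ref{ident}), we arrive at
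\begin{equation}\label{high}
T(N)\asymp N^{2-d/2},\qquad\text{i.e.}\qquad\zeta=\frac d2-1\qquad(d>6).
\end{equation}
The ansatz of Ref.~\cite{OPRH} gives $\zeta=2$ instead, and so fails in every
dimension $d>6$ in which Eq.~(\ref{tau}) holds.

For $3\le d\le6$, Eq.~(\ref{ident}) remains exact, but we can evaluate it only
by a scaling argument. There are about $\mu^NR_0^{-d}$ closing walks, of size
$R_0=N^{\nu_0}$ \cite{deGennes}. A ball of radius $R_0$ has capacity of order
$R_0^{\beta/\nu}$. A cluster that enters the ball has fractal dimension
$d-\beta/\nu$. It hits the polygon with a probability of order one if
$1/\nu_0>\beta/\nu$, which holds for $d<6$, the case $d=6$ being marginal. Hence
\begin{equation}\label{zeta}
\zeta=\nu_0\left(d-\frac\beta\nu\right).
\end{equation}
This one expression also contains the results (\ref{two}) and (\ref{high}),
since $\nu_0=1/2$ and $\beta/\nu=2$ for $d>6$. If the steps (\ref{scal}) and
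(\ref{ratio}) of Ref.~\cite{OPRH} are retained, Eq.~(\ref{old}) must therefore
be replaced by
\begin{equation}\label{new}
g_1^r=\frac{\gamma_1-1}{\nu_r}+\frac{\nu_0}{\nu_r}\left(d-\frac\beta\nu\right)-\dB .
\end{equation}
On a regular lattice, where $\beta/\nu$ is absent, $\nu_r=\nu_0$ and $\dB=d$,
this reduces to the des Cloizeaux relation. For $d\ge6$ it gives $g_1^r=d-4$,
which agrees with Eq.~(\ref{old}) only at $d=6$.

We now abandon Eq.~(\ref{ratio}) and study the true average, again for $d>6$
under Eq.~(\ref{tau}). The ratio $C_{N,\B}(z)/C_{N,\B}$ is at most one. It
vanishes unless there is an open $N$ step SAW from $0$ to $z$. If such a walk
exists and $0\lr x$, then some site $u$ of the walk is joined to $x$ by an open
path that uses none of its bonds. Let $w(\omega,u)$ be the probability that
$\omega$ is the first, in some fixed ordering, of the open $N$ step SAW from $0$
to $z$ that contain $u$. By the BK inequality,
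\[
\left\langle\frac{C_{N,\B}(z)}{C_{N,\B}}\right\rangle
\le\sum_{\omega,u}w(\omega,u)\,\frac{\tau(x-u)}{\tau(x)}\le C\sum_{\omega,u}w(\omega,u).
\]
The BK inequality also gives Eq.~(\ref{hyp}) with $h=\tau$, so
Eq.~(\ref{count}) yields
\begin{equation}\label{quenched}
\left\langle\frac{C_{N,\B}(z)}{C_{N,\B}}\right\rangle\le CN^{2-d/2}
\qquad\text{for all }|z|\le\sqrt N/2 .
\end{equation}
Any exponent that satisfies Eq.~(\ref{scal}) with $\nu_r=1/2$ and $\dB=2$ thus
obeys $g_1^r\ge d-6$. The value $g_1^r=2$ would make the left side of
Eq.~(\ref{scal}) of order $r^4N^{-2}$, whereas it is at most $Cr^dN^{2-d/2}$.
For $d>8$ the two are incompatible in the whole range
$1\le r\ll N^{(d-8)/(2d-8)}$. Equation~(\ref{old}) is therefore false on
$\mathbb Z^d$ for all $d\ge11$. The same proof covers sufficiently spread-out
lattices with $d\ge9$, for which Eq.~(\ref{tau}) is also known \cite{HHS}. It
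applies to the whole cluster as well as to the backbone, and to any rule for
weighting the walks on a given cluster.

The bound (\ref{quenched}) leaves the exact power open. To determine it, we use
the links-and-blobs picture \cite{Coniglio}. For $d>6$ the backbone is a chain
of mostly small blobs with Gaussian large-scale geometry (see \cite{CCHS,BRH}
for rigorous results), and large loops are rare. We idealize a loop through the
origin as follows. A \emph{link} is a connected graph with two terminals and at
most $L$ bonds, drawn independently from a fixed finite list. The list contains,
with positive probability, a single bond and an \emph{aperiodic} link, i.e.\ one
that can be crossed by two SAW whose lengths differ by one. We join $M=a+b$
links in series and connect each of the two free terminals to the origin by one
bond. An infinite chain of links, the \emph{exit}, is attached to this ring
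between the arm of $a$ links and the arm of $b$ links. Two Gaussian arms of
these lengths end at the same site with a probability proportional to
$M^{-d/2}$. We therefore define the return probability of the model by
\begin{equation}\label{Pi}
\Pi(N)=\sum_{a,b\ge1}(a+b)^{-d/2}\left\langle\frac{Q_N}{C_N}\right\rangle ,
\end{equation}
where $C_N$ counts all $N$ step SAW from the origin, $Q_N$ counts the closing
ones, and the average is over the links. Only $M\asymp N$ contributes.

The mechanism is simple. A ring that is too short by a fraction $\delta$
compresses the chain, at an entropy cost $N\delta^2$. The walk accepts this cost
if the ring offers more entropy than the exit. That advantage is random and of
order $N^{1/2}$, so $\delta$ can reach $N^{-1/4}$. The resulting pressure holds
the end of the chain at the origin with a probability of order $\delta$ for a
given direction around the ring. Both directions must be held, which gives
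$\delta^2$. There are $N^2\delta$ such pairs $(a,b)$, and so
$\Pi\sim N^{2-d/2}\delta^3=N^{5/4-d/2}$. We now prove this for the model.

Let $e^{\varphi_i(s)}$ be the sum of $e^{s|\eta|}$ over the SAW $\eta$ that
cross link $i$. Then $1\le\varphi_i'\le L$ and $0\le\varphi_i''\le L^2$. The
mean $f(s)=\langle\varphi_i(s)\rangle$ has $f''>0$ and a unique zero $s_*$.
Since $f(0)>0$, we have $s_*<0$. A single bond has $\varphi_i(s_*)=s_*$, so
$\varphi_i(s_*)$ has mean zero and positive variance. Put $n=N-1$. For a run $I$
of consecutive links, let $W_I=\sum_{i\in I}\varphi_i$. The number of $t$ step
crossings of $I$ is
\begin{equation}\label{tilt}
Z_I(t)=e^{W_I(s)-st}\,p_{I,s}(t)\qquad\text{for every }s,
\end{equation}
where $p_{I,s}$ is the distribution of a sum of independent bounded integer
variables, with mean $W_I'(s)$. Suppose that $s$ is near $s_*$ and that $I$ has
of order $N$ links, a fixed fraction of them aperiodic. The local limit theorem
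\cite{Petrov} then gives
\begin{equation}\label{llt}
p_{I,s}(t)\le CN^{-1/2}\ \text{ for all }t,\qquad
p_{I,s}(t)\ge cN^{-1/2}\ \text{ if }t-W_I'(s)=O(\sqrt N).
\end{equation}
For the whole ring we omit the index $I$, so that $Q_N=2Z(n)$. We write
$S_j^\pm(s)$ for the sum of $\varphi_i(s)$ over the $j$ links nearest to one or
the other end of the ring.

We begin with the upper bound. Consider the runs of at most $N$ links along the
ring, or along an arm and into the exit. By Hoeffding's inequality, outside an
event of probability less than $1/N$, the quantities $W_I(s_*)$, $W_I'(s_*)$
and the number of aperiodic links lie within $\sqrt N\ln N$ of their means for
all these runs. We work on this typical event. Follow the first arm and then the
exit until $W_I'(s_*)$ is within $L$ of $n$. Equations~(\ref{tilt}) and
(\ref{llt}) give $C_N\ge cN^{-1/2}\exp(-s_*n-\sqrt N\ln N)$. Hoeffding's
inequality for $p_{s_*}$ gives
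\[
Q_N\le2\exp\left\{-s_*n+\sqrt N\ln N-\frac{2\,(n-W'(s_*))^2}{L^2N}\right\}.
\]
Hence $Q_N/C_N\le1/N$ unless $|n-Mf'(s_*)|\le N^{3/4}\ln N$.

For $M$ in this window, choose $s$ with $W'(s)=n$. Since $W''\ge cN$ near
$s_*$, we have $|s-s_*|\le\bar\delta\equiv CN^{-1/4}\ln N$. Compare
$Q_N\le2e^{W(s)-sn}$ with the number of walks that stop exactly $j\le\sqrt N$
links before the end of the ring. Equations~(\ref{tilt}) and (\ref{llt}) give
\[
Q_N/C_N\le C\sqrt N\,e^{S_j^\pm(s)}\le C\sqrt N\,e^{U_j^\pm},\qquad
U_j^\pm=S_j^\pm(s_*)+L\bar\delta j .
\]
Thus $Q_N/C_N\le1/N$ unless both $U^+$ and $U^-$ stay above $-2\ln N$ for all
$j\le\sqrt N$. These are independent random walks with bounded steps and drift
$L\bar\delta$. Continue each of them indefinitely. There is a
$\lambda\asymp\bar\delta$ for which $e^{-\lambda U_j}$ is a martingale. By
optional stopping, the probability that $U$ stays above $-2\ln N$ forever is at
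most $1-e^{-\lambda(2\ln N+C)}\le C\bar\delta\ln N$. The probability that $U$ is
negative at some $j>\sqrt N$ is at most
$\sum_{j>\sqrt N}e^{-c\bar\delta^2j}$, which is negligible. In the window we
therefore have $\langle Q_N/C_N\rangle\le CN^{-1/2}\ln^4N$. The window contains
at most $CN^{7/4}\ln N$ pairs $(a,b)$, and the other pairs contribute at most
$CN^{1-d/2}$ to Eq.~(\ref{Pi}). Hence $\Pi(N)\le CN^{5/4-d/2}\ln^5N$.

For the lower bound, define $s=s_*+\delta$ by $Mf'(s)=n$. Keep only the pairs
$(a,b)$ with $N^{-1/4}\le\delta\le2N^{-1/4}$ and $M/3\le a\le2M/3$. There are at
least $cN^{7/4}$ of them. Call the $J=\lfloor N^{2/3}\rfloor$ links at each end
of the ring the end zones, and the other links of the ring the bulk. Let $E_1$
be the event that
\begin{itemize}
\item[(i)] the sum of $\varphi_i(s_*)$ over the bulk links of each arm exceeds
$(2L^2+2)\sqrt N$;
\item[(ii)] all partial sums of $\varphi_i(s_*)$ along the first $N$ links of
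the exit are below $\sqrt N$;
\item[(iii)] the sum of $\varphi_i'(s)$ over the bulk is within $K\sqrt N$ of
its mean.
\end{itemize}
By the invariance principle, (i) and (ii) hold together with probability at
least $c$. Condition (iii) fails with probability at most $C/K^2$. So
$\Prob(E_1)\ge c$ for a large fixed $K$, and $E_1$ is independent of the end
zones. Let $E_2$ be the event that a fixed fraction of the bulk links are
aperiodic, that the sums of $\varphi_i(s_*)$ and $\varphi_i'(s)$ over each end
zone lie within $N^{2/5}$ of their means, and that $S_j^\pm(s)\ge\delta j/2$ for
$J\le j\le M$. Since $S_j^\pm(s)\ge S_j^\pm(s_*)+\delta j$, Hoeffding's
inequality shows that $E_2$ fails with probability at most $e^{-N^{c}}$.

On $E_1\cap E_2$ we have $W'(s)=n+O(\sqrt N)$. Equation~(\ref{llt}) and Taylor's
formula give
\begin{equation}\label{Qlow}
Q_N\ge cN^{-1/2}e^{W(s)-sn}
\ge\exp\left\{W(s_*)-s_*n-2L^2\sqrt N-o(\sqrt N)\right\}.
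\end{equation}
By (ii) and Eq.~(\ref{tilt}) at $s_*$, the walks that traverse one arm $I$ and
then enter the exit number at most $CN\exp\{W_I(s_*)-s_*n+\sqrt N\}$. By (i),
applied to the other arm, this is negligible compared with Eq.~(\ref{Qlow}).
Any other walk makes its last step in the $j$th link from the end that it
approaches, for some $j\ge1$. It crosses $M-j$ links and then makes at most $L$
further steps. For $j\le J$, Eqs.~(\ref{tilt}), (\ref{llt}) and (\ref{Qlow})
bound the number of such walks by $CQ_Ne^{-S_j^\pm(s)}$. For $j>J$ the same
bound holds with an extra factor $\sqrt N$, and these terms have a negligible
sum on $E_2$. Therefore
\[
C_N/Q_N\le C\,(\Sigma^++\Sigma^-)\le2C\,\Sigma^+\Sigma^-,\qquad
\Sigma^\pm=\sum_{j=0}^Je^{-S_j^\pm(s)}\ge1 .
\]

It remains to bound $\langle1/\Sigma^\pm\rangle$ from below. Continue the sum to
$j=\infty$ with independent links and call it $\Sigma$. Since $f(s)\ge\delta>0$,
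$\ln\Sigma$ has a finite mean. The sum obeys the familiar random recursion
$\Sigma-1=e^{-\varphi_1(s)}\Sigma'$ \cite{Kesten73}, where $\Sigma'$ has the
same distribution as $\Sigma$. Taking logarithms and averaging, we find
\[
\left\langle\ln\frac{\Sigma}{\Sigma-1}\right\rangle=f(s)\ge\delta .
\]
Because $\Sigma-1\ge e^{-\varphi_1(s)}\ge c$, the logarithm is at most
$C/\Sigma$. Hence
$\langle1/\Sigma^\pm\rangle\ge\langle1/\Sigma\rangle\ge c\delta$. As $E_1$,
$\Sigma^+$ and $\Sigma^-$ are independent,
$\langle Q_N/C_N\rangle\ge c\delta^2-Ce^{-N^c}\ge cN^{-1/2}$. Summing over
$(a,b)$ and adding the upper bound, we obtain for large $N$
\begin{equation}\label{ringlaw}
c\,N^{5/4-d/2}\le\Pi(N)\le C\,N^{5/4-d/2}\ln^5N .
\end{equation}

This power exceeds both the value $N^{-d/2}$ for a Gaussian chain and the value
$N^{1-d/2}$ of the ratio (\ref{ratio}), and it respects the bound
(\ref{quenched}). Read at $r=1$, it corresponds to $g_1^r=d-9/2$.
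Equation~(\ref{ringlaw}) is proved for the model only. On the lattice the blobs
are weakly correlated and of unbounded size. A blob with two arms of about $l$
links occurs with a weight $l^{1-d/2}\,dl$. Its arms have nearly equal weights
with probability $l^{-1/2}$, in which case $\varphi''\sim l^2$. Thus $f''$
should be finite for $d>7$, and we conjecture that Eq.~(\ref{ringlaw}) gives the
true power of $P_\B(1,N)$ for $d\ge8$. In that case Eq.~(\ref{ratio}) misses a
factor $N^{1/4}$, and the return probability cannot be read off from a Gaussian
scaling function.

The results are compared with those of Ref.~\cite{OPRH} in Table~\ref{tab}. In
$d=2$ and $3$, Eq.~(\ref{new}) is compatible with the enumeration data for
$N\le40$ within the combined errors. These data cannot distinguish it from
Eq.~(\ref{old}), because the uncertainty in $\gamma_1$ exceeds the difference
between the two values of $\zeta$. A direct enumeration of
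$\langle C_{N,\B}(1)\rangle$ would test $\zeta$ without that uncertainty. In
$d=2$ and $3$ we have determined only the numerator of Eq.~(\ref{ratio}), and
the asymptotic exponent of the true average remains open.

\begin{table}[h]
\begin{center}
\begin{tabular}{l|c|c|c}
 & $d=2$ & $d=3$ & $d>6$\\
\hline
$\zeta$, ansatz of Ref.~\cite{OPRH} & $1.375\pm0.017$ & $1.55\pm0.03$ & $2$\\
$\zeta$, Eq.~(\ref{zeta}) & $91/64\cong1.422$ & $1.483\pm0.005$ & $d/2-1$\\
\hline
$g_1^r$, enumeration \cite{OPRH} & $0.55\pm0.06$ & $0.92\pm0.08$ & \\
$g_1^r$, Eq.~(\ref{old}) & $0.54\pm0.07$ & $0.916\pm0.080$ & $2$\\
$g_1^r$, ratio of averages, Eq.~(\ref{new}) & $0.60\pm0.07$ & $0.81\pm0.09$ & $d-4$\\
$g_1^r$, true average, Eq.~(\ref{quenched}) & & & $\ge d-6$\\
$g_1^r$, independent-link model, Eq.~(\ref{ringlaw}) & & & $d-9/2$\\
\end{tabular}
\end{center}
\caption{The exponent $\zeta$ of the mean number of closing walks, and the
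exponent $g_1^r$. The calculated values of $g_1^r$ are obtained from the return
probability through Eq.~(\ref{scal}) at $r=1$. The inputs $\nu_r$, $\gamma_1$,
$\beta$, $\nu$ and $\dB$ are those tabulated in Ref.~\cite{OPRH}, with
$\nu_0=3/4$ in $d=2$ and $\nu_0=0.5876$ in $d=3$ \cite{Clisby}. For $d>6$,
Eqs.~(\ref{zeta}) and (\ref{quenched}) are rigorous whenever Eq.~(\ref{tau})
holds, in particular for $d\ge11$.}
\label{tab}
\end{table}

\end{document}
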